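# The exact range of polynomial functoriality of Witt vectors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Rings are commutative and unital. A *law* $A\to B$ is a multiplicative polynomial law of finite degree. A *map of degree $\le n$* is a multiplicative map of sets whose $(n+1)$-st cross-effect vanishes. Both are assumed to preserve $1$. This loses nothing, since otherwise one replaces $B$ by its direct factor $f(1)B$.

For a truncation set $S$, a *lift* of $f\colon A\to B$ to $W_S$ is a map of sets $L\colon W_S(A)\to W_S(B)$ with $w_sL=fw_s$ for every ghost coordinate $w_s$. For a fixed prime $p$, we write $W_m$ for the $p$-typical Witt vectors of length $m$, and $W=W_\infty$.

### Previously known results

Dotto, Moi and Patchkoria [DMP] prove the following.

**(A)** Every PD-functor extends to the category of rings and laws, uniquely subject to a normalisation. A PD-functor is an endofunctor of rings preserving finite products, reflexive coequalisers and invariants of finite groups. For $W_S$, the normalisation is compatibility with the ghost map.

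**(B)** Maps of degree $<p$ lift to $W$, compatibly with composition when the product of the degrees is $<p$.

**(C)** For odd $p$, the functor $W_m$ extends to $\mathbb Z/2$-Tambara functors.

They also note that a lift to $W_2$ requires
$$f(a^p+pb)\equiv f(a)^p \pmod{pB}\qquad(a,b\in A),\tag{1}$$
and that this can fail in degree $p$. They remark that Dwork's lemma gives a sufficient condition for lifting when the rings are torsion-free and have Frobenius lifts compatible with $f$.

The later work I know generalises Witt vectors in other directions: coefficients (Dotto–Krause–Nikolaus–Patchkoria, Read) and real Witt vectors (Angelini-Knoll–Gerhardt–Hill). To my knowledge, (A)–(C) remain the best results on the lifting problem. This account is from memory, without a literature search.

### New results

Let $\lambda(p^m)$ be the exponent of $(\mathbb Z/p^m)^\times$, and put
$$b_p(m)=m+\lambda(p^m)=\begin{cases}m+2^{m-2}&p=2,\ m\ge3,\\ m+(p-1)p^{m-1}&\text{otherwise.}\end{cases}$$
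Set $b_p(\infty)=\infty$.

**Theorem 1.** *Let $f\colon A\to B$ be a map of degree $\le n$, where $B$ has no $p$-torsion. If $n<b_p(m)$, the following are equivalent.*

- *(a) $f$ lifts to $W_m$.*
- *(b) $f$ lifts to $W$.*
- *(c) The composite $A\to B\to B_{(p)}$ underlies a law of degree $\le n$.*
- *(d) For each $a\in A$, the function $\mathbb Z\to B_{(p)}$, $t\mapsto f(1+ta)$, is given by a polynomial in $B_{(p)}[t]$.*

*The bound is optimal for every $p$ and every finite $m$: some map of degree $b_p(m)$ between torsion-free rings lifts to $W_m$ but not to $W_{m+1}$.*

For $m=1$, condition (a) is empty and $b_p(1)=p$. Thus the bound in (B) is the first case of the theorem. For $m=2$, the theorem says that **the single congruence (1) suffices for lifting to $W$ in all degrees up to $p^2-p+1$**, and does not suffice in the next degree. For $m=\infty$, it characterises the liftable maps of every degree.

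There is also a version for arbitrary rings. A *$p$-law of degree $\le n$* from $A$ to $B$ is a pair $(f,\varphi)$, where $f\colon A\to B$ is a map of degree $\le n$ and $\varphi\colon A\to B_{(p)}$ is a law of degree $\le n$ whose underlying map is induced by $f$. We show in §2 that $p$-laws form a category and functorially induce lifts $W_m(f,\varphi)$.

When $B$ has $p$-torsion, the ghost equations do not determine a lift. As usual for Witt vectors, one then asks that the lift descend from the torsion-free case. Call $L\colon W_m(A)\to W_m(B)$ *admissible of degree $\le n$* if
$$L\circ W_m(\pi)=W_m(\rho)\circ L',$$
where $\pi\colon A'\to A$ is a surjective homomorphism, $\rho\colon B'\to B$ is a homomorphism from a ring without $p$-torsion, and $L'$ lifts a map $A'\to B'$ of degree $\le n$.

**Theorem 2.** *Let $A,B$ be arbitrary rings and $n<b_p(m)$. Then $(f,\varphi)\mapsto W_m(f,\varphi)$ is a bijection from $p$-laws of degree $\le n$ to admissible maps of degree $\le n$. In particular, each such admissible map extends uniquely to one on $W$. For finite $m$ and $n=b_p(m)$, both injectivity and surjectivity can fail.*

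The next theorem gives the converse of (A) and removes its normalisation.

**Theorem 3.**

1. *A map of finite degree with torsion-free target lifts to the big Witt vectors if and only if it underlies a law.*
2. *A law between arbitrary rings is determined by the map of sets that it induces on big Witt vectors.*
3. *A PD-functor has exactly one extension to an endofunctor of the category of rings and laws.*

Finally, we extend (C) to all finite groups and truncation sets, under a necessary and sufficient hypothesis.

**Theorem 4.** *For a finite group $G$ and a truncation set $S$, the following are equivalent.*

- *(a) Every element of $S$ is prime to $|G|$.*
- *(b) For every $G$-Tambara functor $T$, the rings $W_S(T(X))$ form a Tambara functor, naturally in $T$, such that the ghost maps are morphisms of Tambara functors.*

*The structure in (b) is unique.*

The main new ingredient is the generation theorem of §3. The topological results of [DMP] are not addressed here.

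## 2. Preliminaries

We use the following published facts.

**(P1)** ([Ro]; [DMP, §1.1].) Put $\Gamma_{\le n}(A)=\prod_{d=0}^n\Gamma_d(A)$. There is a universal law $\gamma=(\gamma_d)\colon A\to\Gamma_{\le n}(A)$. Each law $A\to B$ of degree $\le n$ equals $\theta\gamma$ for a unique homomorphism $\theta\colon\Gamma_{\le n}(A)\to B$. The group $\Gamma_{\le n}(A)$ is spanned by the coefficients of the polynomials $\gamma(t_1a_1+\dots+t_na_n)$, with $a_i\in A$. These polynomials have degree $\le n$.

**(P2)** ([Ro].) If $A$ is a polynomial ring over $\mathbb Z$, then $\Gamma_d(A)=(A^{\otimes d})^{\Sigma_d}$. The law $\gamma_d$ is the pointwise product of the $d$ inclusions $\iota_i\colon A\to A^{\otimes d}$.

**(P3)** ([DMP, §2.1].) If $n!$ is invertible in $B$, every map $A\to B$ of degree $\le n$ underlies a unique law of degree $\le n$.

**(P4)** ([DMP, Theorem A and §1.4].) A law $\varphi$ induces a lift $W_S(\varphi)$ of its underlying map. This lift is functorial, commutes with truncation, and is the usual map when $\varphi$ is a homomorphism.

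For a polynomial ring $A$, comparison of ghost coordinates gives
$$W_m(\gamma_d)(y)=\prod_{i=1}^dW_m(\iota_i)(y)\quad\text{in }W_m(\Gamma_dA)\subset W_m(A^{\otimes d}).\tag{2}$$

The $p$-typical case of the next lemma is in [DMP, §2.2].

**Lemma 2.1.** *Let $C'$ be obtained from a ring $C$ by inverting integers prime to every element of $S$. Then*
$$W_S(C)=C^S\times_{(C')^S}W_S(C').$$

*Proof.* For $s\in S$, localisation does not change the kernel or cokernel of multiplication by $s$. So if $c\in C$ has image $sx'$ in $C'$, there is a unique $x\in C$ mapping to $x'$ with $sx=c$. Now $w_s$ is $sx_s$ plus a polynomial in earlier coordinates. We can therefore solve uniquely for the coordinates in increasing order. ∎

For a $p$-law $(f,\varphi)$, Lemma 2.1 gives a unique lift $W_m(f,\varphi)$ of $f$ whose composite to $W_m(B_{(p)})$ is $W_m(\varphi)$.

A law $\psi\colon B\to C_{(p)}$ extends uniquely to $B_{(p)}$: its component at a ring $R$ is $\psi_{R_{(p)}}$. Hence $p$-laws compose. By (P4) and Lemma 2.1, the maps $W_m(f,\varphi)$ respect composition and truncation. Every law gives a $p$-law, and by (P3) so does every map of degree $<p$. Thus this functor contains both (B) and the $p$-typical lifts of (A).

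The following factorisation is familiar from proofs of Amitsur's formula for determinants.

**Lemma 2.2.** *Let $u\in A[t_1,\dots,t_r]$ have constant term $1$. Modulo any power of $I=(t_1,\dots,t_r)$, it is a finite product of factors $1-at^\alpha$, with $a\in A$ and $\alpha\ne0$.*

*Proof.* Suppose $v$ is such a product and $u-v\equiv\sum_{|\alpha|=e}a_\alpha t^\alpha\pmod{I^{e+1}}$, where $e\geq1$. Then $u\equiv v\prod(1+a_\alpha t^\alpha)\pmod{I^{e+1}}$. Induct on $e$. ∎

By naturality, a law $\varphi$ respects congruences modulo $I^e$. Also, $\varphi(1-at^\alpha)$ is obtained from $\varphi(1-at)$ by substitution.

## 3. The generation theorem

**Theorem 5.** *If $n<b_p(m)$, then for every ring $A$ the $\mathbb Z_{(p)}$-algebra $\Gamma=\Gamma_{\le n}(A)_{(p)}$ is generated by the Witt coordinates of the vectors $W_m(\gamma)(y)$, for $y\in W_m(A)$.*

Let $R\subset\Gamma$ be the subalgebra that these coordinates generate. We will show that, modulo $p$, this extension is finite and that $R$ separates points and tangent vectors.

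### Step 0. Reductions

We may assume that $m$ is finite. By (P1) and naturality, we may also assume that $A$ is a polynomial ring over $\mathbb Z$ in finitely many variables.

The ring $R$ contains every $\gamma(a)$. Apply Lagrange interpolation on $\{0,\dots,n\}^n$ to the polynomials in (P1). The denominators depend only on $n$, so $p^e\Gamma\subset R$ for some $e$. It therefore suffices to prove $\Gamma=R+p\Gamma$, since iteration then gives $\Gamma=R+p^e\Gamma=R$.

Put $\bar A=A/p$ and $\bar\Gamma=\Gamma/p$, and let $\bar R$ be the image of $R$ in $\bar\Gamma$. We must show that $\bar R=\bar\Gamma$. The orbit sums of monomials span a direct summand of the group $A^{\otimes d}$, so
$$\bar R\subset\bar\Gamma\subset C:=\prod_{d=0}^n\bar A^{\otimes d}.$$

### Step 1. Finiteness

**Lemma 3.1.** *The $\mathbb F_p$-algebra $\bar R$ is finitely generated, and $C$ and $\bar\Gamma$ are finite $\bar R$-modules.*

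*Proof.* Fix $d$. Let $\mathcal O$ be a valuation ring of $\operatorname{Frac}(\bar A^{\otimes d})$ containing the image of $\bar R$. For $a\in\bar A$, put $a_i=\iota_i(a)$.

Choose a monic irreducible $\omega\in\mathbb F_p[t]$ that does not vanish at the residue class of any $a_i$ lying in $\mathcal O$. Then $\omega(a_i)$ has valuation zero if $a_i\in\mathcal O$, and negative valuation otherwise. But $\prod_i\omega(a_i)=\omega(a)^{\otimes d}$ lies in $\mathcal O$. Hence every $a_i$ lies in $\mathcal O$.

Integral closure is an intersection of valuation rings, so $\bar A^{\otimes d}$ is integral over the image of $\bar R$. Being a finitely generated algebra, it is finite over that image. Thus $C$ is finite over $\bar R$. By the Artin–Tate lemma, $\bar R$ is finitely generated. It is then noetherian, so the submodule $\bar\Gamma\subset C$ is finite too. ∎

### Step 2. A vanishing lemma

Put $k=\overline{\mathbb F}_p$ and $A_k=A\otimes k$. A *point* is a homomorphism $x\colon A\to k$, which we extend $k$-linearly to $A_k$. The image $x(A)$ is a finite field. Call $x$ *rational* if this field is $\mathbb F_p$.

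Let $X$ be a finite set of points. Let $K_1,\dots,K_s$ be the quotients of $A$ by their distinct kernels. Call a finite-dimensional $\mathbb F_p$-subspace $M\subset\bar A$ *large* if it contains $1$ and surjects onto $\prod K_i$.

By the Chinese remainder theorem, every finite subset of $\bar A$ lies in a large subspace. By Dedekind's independence of characters, the points of $X$ are linearly independent linear forms on $M_k=M\otimes k$ when $M$ is large. Put
$$M^\circ=\{a\in M: x(a)\neq0\text{ for all }x\in X\}.$$

**Lemma 3.2.** *Let $M$ be large. A polynomial $P$ on $M_k$ of degree $\le p-1$ that vanishes on $M^\circ$ is a $k$-linear combination of the polynomials $x^{p-1}-1$, with $x\in X$ rational.*

*Proof.* We use Alon's Combinatorial Nullstellensatz [Al, Theorem 1.2]: if $\prod t_j^{e_j}$ is a monomial of maximal total degree occurring in $P$, and $|S_j|>e_j$ for all $j$, then $P$ does not vanish identically on $\prod S_j$.

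Split $M=M_0\oplus K_1\oplus\dots\oplus K_s$ so that $M^\circ=M_0\times\prod(K_i\smallsetminus0)$. Choose $\mathbb F_p$-coordinates on each summand. When $K_i=\mathbb F_p$, use the corresponding rational point as coordinate. After subtracting a combination of the stated polynomials, we may assume that no monomial $x^{p-1}$ with $x\in X$ rational occurs in $P$.

Suppose $P\neq0$, and choose a monomial of maximal degree in $P$. Each $K_i$ has a coordinate whose exponent in this monomial is at most $p-2$. If $\dim K_i\ge2$, this follows from $\deg P\le p-1$. If $\dim K_i=1$, it follows from the same bound and our subtraction.

Let these chosen coordinates range over $\mathbb F_p^\times$, and all others over $\mathbb F_p$. This grid lies in $M^\circ$, contradicting Alon's theorem. ∎

### Step 3. Separation of points

By lying over, a homomorphism $\theta\colon\bar\Gamma\to k$ extends to $C$, and the extension factors through one $\bar A^{\otimes d}$. So $\theta$ comes from a formal sum of points $Z=\sum n_x\langle x\rangle$, with $n_x\geq0$ and $\deg Z=\sum n_x=d\le n$.

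The corresponding law is $N_Z=\prod x^{n_x}$. By (2), it induces the map
$$y\longmapsto\prod_xW_m(x)(y)^{n_x}\in W_m(k)=W(k)/p^m.$$

**Lemma 3.3.** *Two homomorphisms $\bar\Gamma\to k$ that agree on $\bar R$ are equal.*

*Proof.* Let them come from $Z=\sum n_x\langle x\rangle$ and $Z'=\sum n'_x\langle x\rangle$, and suppose $Z\ne Z'$. Let $X$ be the union of the supports. The hypothesis says that
$$\prod_xW_m(x)(y)^{n_x}=\prod_xW_m(x)(y)^{n'_x}\qquad(y\in W_m(A)).\tag{3}$$
In particular, $N_Z(a)=N_{Z'}(a)$ for all $a\in A$.

Put $\delta=2$ if $p=2$ and $m\ge3$, and $\delta=1$ otherwise. Put $\kappa=p^{m-\delta}$, so that $\lambda(p^m)=(p-1)\kappa$.

*We claim that $\kappa$ divides every $d_x=n_x-n'_x$.* Otherwise $v=\min_xv_p(d_x)$ satisfies $\delta+v+1\le m$. For $z\in W(k)$, the binomial theorem gives
$$(1+p^\delta z)^{d_x}\equiv1+d_xp^\delta z\pmod{p^{\delta+v+1}}.$$
This includes the case $p=2$, $\delta=1$, because there $m\le2$ forces $v=0$. Taking $y=1+p^\delta[a]$ in (3) now yields
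$$\sum_x(d_x/p^v)\,x(a)=0\quad\text{in }k$$
for all $a\in A$. This contradicts independence of characters and proves the claim.

We can therefore write
$$Z=Z_0+\kappa c,\qquad Z'=Z_0+\kappa c',$$
where $Z_0,c,c'$ have nonnegative coefficients, and $c\ne c'$ have disjoint supports.

*Case 1: both $c$ and $c'$ have degree $\le p-1$.* Take a large subspace $M$. Cancelling $N_{Z_0}$ and taking $\kappa$-th roots shows that $N_c-N_{c'}$ vanishes on $M^\circ$. It is a difference of distinct monomials in the independent variables $x\in X$. By Lemma 3.2, after possibly exchanging $Z$ and $Z'$, we have $c=(p-1)\langle x\rangle$ for a rational point $x$. Thus
$$n_x=n'_x+\lambda(p^m).$$

No other point has the same kernel as $x$. Choose $a\in A$ with $x(a)=1$ that vanishes at all other points of $X$. Taking $y=1+(p-1)[a]$ in (3) gives $p^{n_x}=p^{n'_x}$ in $W(k)/p^m$. Since $n_x>n'_x$, this forces $n'_x\ge m$. Hence $n\ge n_x\ge m+\lambda(p^m)$, a contradiction.

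*Case 2: one of them, say $c$, has degree $\ge p$.* Then $p\kappa\le n<m+(p-1)\kappa$, so $\kappa<m$. This happens only for $(p,m)=(2,3)$. In that case $\kappa=2$ and $n=4$, so $\deg c=2$, $Z_0=0$ and $\deg c'\le2$. It follows that $N_c=N_{c'}$ on all of $A$.

The second cross-effect of a product $x_1x_2$ is $x_1(a)x_2(b)+x_2(a)x_1(b)$. That of a monomial of degree $\le1$ is zero. The functions $(a,b)\mapsto x(a)x'(b)$ are linearly independent, and $c,c'$ have disjoint supports. So the second cross-effects of $N_c$ and $N_{c'}$ both vanish.

Therefore $c=2\langle x\rangle$, and $c'$ is $0$, $2\langle x'\rangle$ or $\langle x'\rangle$, with $x'\neq x$. The first option fails at $a=0$, and the second forces $x=x'$. So $Z=4\langle x\rangle$, $Z'=2\langle x'\rangle$, and $x'(a)=x(a)^2$ for all $a\in A$.

Modulo $8$ we have $(1+2z)^4\equiv1$ and $(1+2z)^2=1+4(z+z^2)$. Taking $y=1+2[a]$ in (3) gives $x'(a)^2=x'(a)=x(a)^2$ for all $a$. Hence $x=x'$, a contradiction. ∎

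### Step 4. Separation of tangent vectors

**Lemma 3.4.** *Two homomorphisms $\theta,\theta'\colon\bar\Gamma\to k[\varepsilon]$, where $\varepsilon^2=0$, that agree on $\bar R$ are equal.*

*Proof.* By Lemma 3.3 they agree modulo $\varepsilon$. Let their common reduction come from $Z$, with degree $d$ and support $X$. Since $k[\varepsilon]$ is local, both factor through the $d$-th factor of $\bar\Gamma$. Let $f,g\colon A\to k[\varepsilon]$ be the corresponding laws. By hypothesis, $W_m(f)=W_m(g)$ as maps of sets.

Put $q=p^{m-1}$. Since $m\le q$ and $\lambda(p^m)\le(p-1)q$, we have $n<pq$.

**(i) For each $a\in A$, the quotient $f(1-at)/g(1-at)$ is a power series in $t^q$.**

Let $\sigma_j(a)\in W(\Gamma_dA)$ be the $j$-th elementary symmetric function of the Teichmüller vectors $[\iota_1a],\dots,[\iota_da]$. Equation (2) and the identity $V(u)V(v)=pV(uv)$ give
$$W(\gamma_d)(1+V[a])=1+V\Big(\sigma_1(a)+\sum_{j\ge2}p^{j-1}\sigma_j(a)\Big).$$

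In $W(k[\varepsilon])$ we have $p\cdot(z_0,z_1,\dots)=(0,z_0^p,z_1^p,\dots)$, which depends only on the $z_i$ modulo $\varepsilon$. So the terms with $j\ge2$ have the same images under $\theta$ and $\theta'$. Write $\sigma_1(a)=(s_0(a),s_1(a),\dots)$. The equality $W_m(f)=W_m(g)$ now gives
$$\theta(s_r(a))=\theta'(s_r(a))\qquad(a\in A,\ r\le m-2).\tag{4}$$

Let $E(t)=\exp(\sum_{e\geq0} t^{p^e}/p^e)\in\mathbb Z_{(p)}[[t]]$ be the Artin–Hasse series. The classical $p$-typical decomposition reads
$$\gamma_d(1-at)=\prod_{p\nmid j}\ \prod_{r\ge0}E\big(s_r(a^j)\,t^{jp^r}\big)^{-1/j}\quad\text{in }\Gamma_d(A)_{(p)}[[t]].$$
To verify it, take logarithms over $\mathbb Q$ and use the ghost identity
$$\sum_{r\le e}p^rs_r(a^j)^{p^{e-r}}=\sum_i(\iota_ia)^{jp^e}.$$
Now apply $\theta$ and $\theta'$ to the decomposition and divide. By (4), the factors with $r\le m-2$ cancel. The others are series in $t^q$, which proves (i).

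**(ii) The difference of the laws gives a $q$-th power.**

Evaluate $f$ and $g$ at the ring $k$, and compose with the multiplication $k[\varepsilon]\otimes k\to k[\varepsilon]$. This gives multiplicative functions $A_k\to k[\varepsilon]$, still written $f,g$, which are polynomial of degree $\le n$ on finite-dimensional subspaces. Both reduce to $N=N_Z$ modulo $\varepsilon$.

Write $f-g=\varepsilon U$ and $h=U/N$. Where $N\ne0$, we have $f/g=1+\varepsilon h$, and so
$$h(uv)=h(u)+h(v).\tag{5}$$

Let $M$ be large, and let $a_1,\dots,a_r\in A$ lift a basis of $M$. By (i) and Lemma 2.2, the Taylor series $h(1+\sum t_ia_i)$ lies in $k[[t_1^q,\dots,t_r^q]]$.

A rational function over $k$ whose partial derivatives vanish is a $p$-th power. Its $p$-th root is regular wherever the function is. Applying this $m-1$ times gives
$$h|_{M_k}=(P/Q)^q$$
for coprime polynomials $P,Q$.

**(iii) The function $h$ vanishes.**

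Suppose that $U|_{M_k}\neq0$. From $P^qN=Q^qU$ we obtain $P^q\mid U$ and $Q^q\mid N$. Hence $\deg P\le n/q<p$, and $Q$ is a scalar times a monomial in the points of $X$. The maps $f$ and $g$ agree on $A$, so $P$ vanishes on $M^\circ$. By Lemma 3.2, $P$ is also a polynomial in the points of $X$.

Thus, for $u\in M_k$ with $N(u)\ne0$, the value $h(u)$ depends only on $(x(u))_{x\in X}$. This is trivially true if $U|_{M_k}=0$. Since $M$ is an arbitrary large subspace, it holds throughout $A_k$.

Given $u\in A_k$ with $N(u)\ne0$, choose $\ell\geq1$ prime to $p$ with $x(u)^\ell=1$ for all $x\in X$. This is possible because $k=\overline{\mathbb F}_p$. By (5),
$$\ell\,h(u)=h(u^\ell)=h(1)=0.$$
So $U$ vanishes on a dense open subset of every $M_k$, and hence $U=0$. Since $k$ is infinite, $f(\sum t_ia_i)$ and $g(\sum t_ia_i)$ have the same coefficients for every finite family $a_i\in A$. By (P1), $\theta=\theta'$. ∎

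### Step 5. End of the proof of Theorem 5

Let $\mathfrak n$ be a maximal ideal of $\bar R\otimes k$. By Lemma 3.1, its residue field is $k$, and the fibre
$$(\bar\Gamma\otimes k)/\mathfrak n(\bar\Gamma\otimes k)$$
is a finite-dimensional $k$-algebra. By Lemma 3.4, the fibre has at most one $k$-algebra homomorphism to $k[\varepsilon]$. It therefore has at most one maximal ideal, and the cotangent space there is zero. So the fibre is $0$ or $k$.

Thus the finite module $(\bar\Gamma/\bar R)\otimes k$ vanishes modulo every maximal ideal of $\bar R\otimes k$. By Nakayama's lemma it is zero. Hence $\bar R=\bar\Gamma$, and Step 0 gives $R=\Gamma$. ∎

## 4. Proofs of Theorems 1–3

### Proof of Theorem 1

Since $B$ has no $p$-torsion, $B_{(p)}\subset B\otimes\mathbb Q$. By (P1) and (P3), the map $A\to B\otimes\mathbb Q$ determines a unique homomorphism
$$\theta\colon\Gamma_{\le n}(A)\to B\otimes\mathbb Q.$$
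Condition (c) says exactly that $\theta$ takes values in $B_{(p)}$.

**(c) ⇒ (b).** The map $f$ is part of a $p$-law, which induces a lift by §2.

**(b) ⇒ (a).** Extend a vector by zeros, apply the lift, and truncate.

**(a) ⇒ (c).** Let $L$ be a lift. In $W_m(B\otimes\mathbb Q)$, the image of $L(y)$ and the vector $W_m(\theta)W_m(\gamma)(y)$ have the same ghost coordinates, so they are equal. Thus $\theta$ sends every Witt coordinate of $W_m(\gamma)(y)$ into $B_{(p)}$. Theorem 5 gives (c).

**(c) ⇒ (d).** Evaluate the law at $1+ta\in A[t]$.

**(d) ⇒ (c).** A polynomial over a $\mathbb Q$-algebra is determined by its values on $\mathbb Z$. So each $\theta\gamma(1+ta)$ has coefficients in $B_{(p)}$. By Lemma 2.2, so does $\theta\gamma(1+t_0+\sum_{i=1}^nt_ia_i)$. Set $t_0=-1$ and apply (P1).

**Optimality.** Put $b=b_p(m)$ and consider the degree $b$ map
$$f\colon\mathbb Z\to B=\{(u,v)\in\mathbb Z^2:u\equiv v\bmod p\},\qquad f(a)=(a^m,a^{b}).$$
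We have
$$W_j(B)=W_j(\mathbb Z)\times_{W_j(\mathbb F_p)}W_j(\mathbb Z).$$
By injectivity of the ghost map, the only candidate for a lift is $y\mapsto(y^m,y^b)$. So $f$ lifts to $W_j$ exactly when $y^m=y^b$ for all $y\in W_j(\mathbb F_p)=\mathbb Z/p^j$.

For $j=m$, this holds for units by the definition of $\lambda$, and for nonunits because both sides vanish. For $j=m+1$, it fails at $y=p$. ∎

For $m=1$, this example is the Burnside norm used in [DMP].

### Proof of Theorem 2

*The maps are admissible.* Let $(f,\varphi)$ be a $p$-law. Choose a surjection $\pi\colon A'\to A$ from a polynomial ring. The law $\varphi\pi$ corresponds to a homomorphism from $\Gamma=\Gamma_{\le n}(A')_{(p)}$ to $B_{(p)}$. Put
$$B'=B\times_{B_{(p)}}\Gamma.$$
Localisation is exact, so $B'_{(p)}=\Gamma$. This ring is torsion-free by (P2), so $B'$ has no $p$-torsion.

The map $a\mapsto(f\pi(a),\gamma(a))$, together with the law $\gamma$, is a $p$-law $A'\to B'$. Its composite with the projection to $B$ is $(f,\varphi)\pi$. Its lift is the required $L'$.

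*Injectivity.* The first coordinate of $W_m(f,\varphi)$ determines $f$. The composite to $W_m(B_{(p)})$ determines the homomorphism classifying $\varphi$ on the generators of Theorem 5. It therefore determines $\varphi$.

*Surjectivity.* Let $L$ be admissible, with data $\pi,\rho,L'$. By Theorem 1 and uniqueness of lifts into $B'$, the map $L'$ comes from a $p$-law. Composing with $\rho$ gives a $p$-law $(g,\psi)\colon A'\to B$ of degree $\le n$ with
$$W_m(g,\psi)=L\circ W_m(\pi).$$
Its composites with the two projections $A'\times_AA'\to A'$ induce the same map on $W_m$. By injectivity, these composites are equal.

For any ring $D$, the map $A'\otimes D\to A\otimes D$ is surjective. Any two elements with the same image come from a single element of $(A'\times_AA')\otimes D$, because additively $A'\times_AA'\cong A'\oplus\ker\pi$. Hence $(g,\psi)$ descends to a $p$-law on $A$ of degree $\le n$. This $p$-law induces $L$, since $W_m(\pi)$ is surjective.

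*Extension and optimality.* Comparing the bijections for $m$ and $\infty$ gives the unique extension to $W$. In degree $b=b_p(m)$, the example in Theorem 1 shows that surjectivity fails. Injectivity fails because the distinct laws $a\mapsto a^m$ and $a\mapsto a^b$ from $\mathbb Z$ to $\mathbb F_p$ induce the same map on $W_m$. ∎

### Proof of Theorem 3

**Part 1.** Laws lift by (P4). Conversely, a lift to the big Witt vectors gives a $p$-typical lift for every $p$. By Theorem 1, the homomorphism $\theta\colon\Gamma_{\le n}(A)\to B\otimes\mathbb Q$ takes values in $\bigcap_pB_{(p)}=B$.

**Part 2.** The map on big Witt vectors determines the map on each $p$-typical quotient. By Theorem 5, it determines each composite $\Gamma_{\le n}(A)\to B\to B_{(p)}$. The map $B\to\prod_pB_{(p)}$ is injective, so the law is determined.

**Part 3.** Existence is (A). Let $F'$ be any extension of a PD-functor $F$. Finite products of rings are also products in the category of laws, so $F'$ preserves them.

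For a ring $C$, the multiplication $\mu\colon C\times C\to C$ is a law. Its unit is the constant law $0\to C$ with value $1$. Hence $F'(\mu)$ defines an operation $*$ with a two-sided unit on each $F(C)\otimes D$. Since $F'(\mu)$ is multiplicative,
$$(xx')*(yy')=(x*y)(x'*y').$$
By the Eckmann–Hilton argument, $*$ is the ring multiplication and its unit is $1$. So $F'$ preserves pointwise products of laws, including the empty product.

Let $A'$ be a polynomial ring, and let
$$\iota\colon\Gamma_{\le n}(A')\to\prod_{d\le n}(A')^{\otimes d}$$
be the inclusion of the invariants of $\prod_d\Sigma_d$. Each component of $\iota\gamma$ is a product of homomorphisms, so $F'(\iota\gamma)$ is determined by $F$. The homomorphism $F(\iota)$ is injective because $F$ preserves invariants. By (P1), it is a monomorphism in the category of laws. Thus $F'(\gamma)$ is determined by $F$.

Finally, given a law $\varphi\colon A\to B$, choose a surjection $\pi\colon A'\to A$ from a polynomial ring and write $\varphi\pi=\theta\gamma$. Then
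$$F'(\varphi)F(\pi)=F(\theta)F'(\gamma).$$
The map $F(\pi)$ is surjective because $\pi$ is a reflexive coequaliser. So this equation determines $F'(\varphi)$. ∎

## 5. Proof of Theorem 4

For a map $u\colon X\to Y$ of finite $G$-sets, write $u_+$ for the transfer and $u_\bullet$ for the norm. We use two standard facts.

**(T1)** Every Tambara functor is a quotient of a levelwise torsion-free one. Indeed, by Tambara's construction [Ta], the free Tambara functor on a generator at $U$ has as its value at $Y$ the free abelian group on isomorphism classes of diagrams $U\leftarrow X\to X'\to Y$ with $X'$ transitive. Arbitrary free Tambara functors are filtered colimits of these.

**(T2)** Let $\Phi^H$ be the quotient of $T(G/H)$ by all transfers from proper subgroups, with $|G|$ inverted. For $x\in X^H$, restriction along $x\colon G/H\to X$ defines a homomorphism $T(X)\to\Phi^H$, written $a\mapsto a_{H,x}$. Together these give an isomorphism
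$$T(X)[1/|G|]\cong\Big(\prod_{H\le G}\ \prod_{x\in X^H}\Phi^H\Big)^G.\tag{6}$$
On each orbit, this is the standard splitting of a Mackey functor away from $|G|$ ([Sch, Proposition 3.4.18], also quoted in [DMP, §2.1]).

**(a) ⇒ (b).** We first recall the known fact that the norm induces ring homomorphisms
$$\nu_K^H\colon\Phi^K\to\Phi^H\qquad(K\le H).$$
The distributive law expresses the norm of a transfer along $Z\to G/K$ as a sum of transfers indexed by the $H$-orbits of sections over $H/K$. Modulo proper transfers, only the $H$-fixed sections contribute. For $Z=G/K\sqcup G/K$, there are two fixed sections, which gives additivity. For $Z=G/L$ with $L<K$, there are none, so proper transfers are killed. This defines $\nu_K^H$, and these maps commute with conjugation.

For $y\in Y^H$, the double coset formulas now read
$$(u_+a)_{H,y}=\sum_{x\in u^{-1}(y)^H}a_{H,x},\qquad (u_\bullet a)_{H,y}=\prod_{[x]\in H\backslash u^{-1}(y)}\nu_{H_x}^H(a_{H_x,x}).\tag{7}$$

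Since $W_S$ preserves products and invariants, (6) gives
$$W_S\big(T(X)[1/|G|]\big)\cong\Big(\prod_{H,x}W_S(\Phi^H)\Big)^G.$$
Define transfers and norms on these rings by (7), replacing $\nu$ with $W_S(\nu)$. The results are $G$-invariant and independent of orbit representatives, because $\nu$ commutes with conjugation and $H$ acts trivially on $\Phi^H$. Each ghost map is a natural ring homomorphism, so it carries these operations to the operations (7).

By (a) and Lemma 2.1,
$$W_S(T(X))=T(X)^S\times_{(T(X)[1/|G|])^S}W_S\big(T(X)[1/|G|]\big).$$
The operations just defined therefore glue with the componentwise transfers and norms of $T^S$. This gives transfers and norms on $W_S(T(-))$. Define restrictions by applying $W_S$ to those of $T$. All these operations are natural in $T$ and commute with the ghost maps.

If $T$ is levelwise torsion-free, the ghost map into the Tambara functor $T^S$ is injective. The Tambara axioms then hold, and the operations are unique. For general $T$, both conclusions follow from (T1) and naturality, since $W_S$ preserves surjections.

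**(b) ⇒ (a).** If (a) fails, some prime $p\in S$ divides $|G|$, so $G$ contains a subgroup $C_p$. In the Burnside Tambara functor,
$$N_e^{C_p}(a)=a+\frac{a^p-a}{p}\,[C_p/e].$$
As observed in [DMP], its value at $p$ is not divisible by $p$, while its value at $0$ is $0$. This violates (1). So this norm has no lift to $W_{\{1,p\}}$, and hence none to $W_S$. ∎
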